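\documentclass{amsart}
\usepackage{amssymb}
\usepackage{esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Vol}{\mathrm{Vol}}

\title[Entropy and quantitative stratification]{An entropy proof of quantitative stratification for biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the volume estimate of Breiner and Lamm for the quantitative singular strata of stationary biharmonic maps. We run the heat flow from a finite subset of a stratum and differentiate its entropy twice. The proof needs no compactness argument, cone-splitting lemma, iterated covering or Reifenberg theorem, and it gives the sharp exponent. Together with Scheven's compactness theorems, it also yields the local $W^{4,p}$ regularity of minimizers for $p<5/4$ and the uniform bound on the number of their singular points in dimension five.
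\end{abstract}

\maketitle

\section{Introduction}
This paper gives a new proof of the quantitative regularity theorems of Breiner and Lamm \cite{BL} for extrinsic biharmonic maps $f\in W^{2,2}(\Omega,N)$. Here $\Omega\subset\Real^m$, $m\ge4$, and $N\subset\Real^\ell$ is a smooth closed manifold.

Partial regularity for stationary biharmonic maps was proved by Chang, L.~Wang and Yang \cite{CWY} for spheres and by C.~Wang \cite{Wang} for general targets; see also Struwe \cite{Struwe}. Scheven \cite{Scheven} established compactness theorems and showed that the singular set of a minimizer has codimension at least five. Breiner and Lamm made this theory quantitative. Their main estimate \cite[Theorem 3.1]{BL} states that the quantitative strata of a stationary map satisfy
\begin{equation}\label{BLest}
\Vol\big(T_r(\mathcal S^k_{\eta,r}(f))\cap B_1\big)\le Cr^{m-k-\eta},
\end{equation}
where $T_r$ denotes the $r$-neighborhood.

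Their proof follows Cheeger and Naber \cite{CN1,CN2}, whose method was put in abstract form in \cite{FMS}. A rigidity lemma and a cone-splitting lemma are obtained by compactness. The points are then sorted according to their lists of good and bad scales, and each class is covered recursively. Guo, Jiang, Xiang and Zheng \cite{GJXZ} removed the $\eta$ from the exponent by the longer method of Naber and Valtorta \cite{NV1,NV2}. That method combines a discrete Reifenberg theorem (see also \cite{Mis}) with an inductive covering by energy drop.

In Theorem \ref{main} we prove \eqref{BLest}, with the exponent $m-k$, by one computation that treats all scales together. Let $X$ be a $\rho$-separated subset of the stratum, and let $H(t)$ be the entropy of the heat flow that starts from the uniform probability measure on $X$. Separation gives $H(\rho^2)\ge\log|X|+m\log\rho-C$. On the other hand, $H''$ is minus an integral of squares, and $m-k$ of these squares give $H''\le-(m-k)/2t^2$ up to an error. The monotonicity formula and Fubini's theorem bound the total error. Hence $H(\rho^2)\le(m-k)\log\rho+C$, that is, $|X|\le C\rho^{-k}$.

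The same count gives the other main results of \cite{BL}: the estimate for the regularity scale (Theorem \ref{regthm}), the $L^p$ bounds (Corollary \ref{Lp}), and the bound on the number of singular points (Corollary \ref{count}). Since the exponent is sharp, the last of these needs no argument of its own. The only result on biharmonic maps quoted in the proof of Theorem \ref{main} is the monotonicity formula. Section \ref{secreg} also quotes, as \cite{BL} does, small energy regularity and results of \cite{Scheven}.

The sharp volume estimates are due to \cite{GJXZ}; our contribution is the proof. The formula for $H''$ is classical \cite{BE,Villani}. Its expression through a conditional covariance is known in information theory \cite{PP} and is closely related to Eldan's stochastic localization \cite{Eldan}. Gaussian smoothing has been used to measure dimension, for example in \cite{WV}. The idea of bounding an eigenvalue of a covariance matrix by the drop of the monotone quantity, at points that have energy in enough directions, is the $L^2$ approximation theorem of Naber and Valtorta \cite{NV1}. We use an elementary form of it in \eqref{pointwise}. What appears to be new is that the entropy turns this bound directly into a packing estimate.

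\section{Background and Definitions}
A map $f\in W^{2,2}(\Omega,N)$ is \emph{biharmonic} if it is critical for $E(f)=\int_\Omega|\Delta f|^2$ under the variations $\pi_N(f+t\psi)$, $\psi\in C_c^\infty(\Omega,\Real^\ell)$, where $\pi_N$ is the nearest point projection. It is \emph{stationary} if it is also critical under compactly supported variations of the domain. It is \emph{minimizing} if no $N$-valued change on a compact subset lowers $E$. Minimizing maps are stationary. The \emph{singular set} $\mathcal S(f)$ consists of the points near which $f$ is not smooth.

We write $B_R=B_R(0)$ and work on $B_4$ under the assumption
\begin{equation}\label{bound}
\int_{B_4}|\nabla f|^2+|\nabla^2f|^2\le\Lambda .
\end{equation}
Every map in the class $H^2_\Lambda(B_4,N)$ of \cite{BL} satisfies \eqref{bound}. We put $T_{x,s}f(y)=f(x+sy)$. For a linear subspace $V$ with orthonormal basis $\{e_i\}$ we put $|\nabla_Vf|^2=\sum_i|\partial_{e_i}f|^2$. Throughout, $0\le k\le m-1$.

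\begin{defn}
A measurable map $h:\Real^m\to N$ is \emph{$j$-homogeneous} if there is a $j$-dimensional subspace $V$ such that $h(\lambda y+v)=h(y)$ for all $y\in\Real^m$, $\lambda>0$ and $v\in V$. For $\eta>0$ and $0<r<1$, the \emph{quantitative stratum} $\mathcal S^k_{\eta,r}(f)$ is the set of $x\in B_2$ such that
\[
\fint_{B_1}|T_{x,s}f-h|^2>\eta
\]
for every $s\in[r,1]$ and every $(k+1)$-homogeneous $h$.
\end{defn}

Let $f$ be stationary on $B_4$, let $x\in B_2$, and let $\partial_\nu$ be the radial derivative with respect to $x$. Set
\[
\Theta(r)=r^{4-m}\int_{B_r(x)}|\Delta f|^2+r^{3-m}\int_{\partial B_r(x)}\big(r\,\partial_\nu|\nabla f|^2+4|\nabla f|^2-4|\partial_\nu f|^2\big).
\]
The monotonicity formula \cite{CWY,Wang,Ang}, with one nonnegative term dropped, states that for almost all $0<\rho<r<1/2$,
\begin{equation}\label{mono}
\Theta(r)-\Theta(\rho)\ge4(m-2)\int_{B_r(x)\setminus B_\rho(x)}\frac{|(z-x)\cdot\nabla f(z)|^2}{|z-x|^m}\,dz .
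\end{equation}
We need only the following known consequence. We include a proof because the integrand in $\Theta$ has no sign.

\begin{lem}\label{radial}
If $f$ is stationary and satisfies \eqref{bound}, there is $K=K(m,N,\Lambda)$ such that
\begin{equation}\label{K}
\int_{B_4}\frac{|(z-x)\cdot\nabla f(z)|^2}{|z-x|^m}\,dz\le K\qquad\text{for all }x\in B_2 .
\end{equation}
\end{lem}

\begin{proof}
Outside $B_{1/4}(x)$ the integrand is at most $4^{m-2}|\nabla f|^2$. Also $\int_{1/4}^{1/2}|\Theta|\,dr\le C\Lambda$. By \eqref{mono} it therefore suffices to show that every interval $(0,s)$ contains a set of radii of positive measure on which $\Theta\ge-C(m,N)$.

Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Let $\phi(\rho)=\zeta(\rho/s)^4$, and regard $\phi$ also as a radial function about $x$. Then $|\Delta\phi|^2\le Cs^{-4}\phi$ and $|\Delta^2\phi|\le Cs^{-4}$. Using first $|\partial_\nu f|\le|\nabla f|$ and then $|\nabla f|^2=\frac12\Delta|f|^2-f\cdot\Delta f$, we integrate by parts to get
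\begin{align*}
\int_0^s(-\phi')\rho^{m-4}\,\Theta\,d\rho&\ge\int\phi|\Delta f|^2+\Delta\phi\,|\nabla f|^2\\
&=\int\phi|\Delta f|^2-\Delta\phi\;f\cdot\Delta f+\tfrac12\Delta^2\phi\,|f|^2\ \ge\ -Cs^{m-4}\|f\|_\infty^2 .
\end{align*}
Since $\int_0^s(-\phi')\rho^{m-4}d\rho\ge(s/2)^{m-4}$, the claim follows.
\end{proof}

We use \eqref{K} in an integrated form. Let
\[
W(x,R)=\int_{B_4\cap B_R(x)}|(z-x)\cdot\nabla f(z)|^2\,dz .
\]
Since $\int_{|z-x|/a}^\infty s^{-m-1}ds=a^m/(m|z-x|^m)$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_0^\infty s^{-m}\,W(x,as)\,\frac{ds}s\le a^mK\qquad\text{for all }x\in B_2,\ a>0 .
\end{equation}

\section{Stratification Estimates}
The main theorem is the following. As $r<1$, it contains \eqref{BLest}.

\begin{thm}\label{main}
Let $f:B_4\to N$ be a stationary biharmonic map satisfying \eqref{bound}. For every $\eta>0$ there is $C=C(m,N,\Lambda,\eta)$ such that
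\[
\Vol\big(T_r(\mathcal S^k_{\eta,r}(f))\big)\le Cr^{m-k}\qquad\text{for all }0<r<1 .
\]
\end{thm}

\begin{rem}
The proof uses nothing about $f\in W^{1,2}(B_4,N)$ except \eqref{K}. It therefore applies without change to stationary harmonic maps $B_4\to N$ with $m\ge3$, and gives the volume estimate of \cite{NV1} for them. It does not address the rectifiability statements of \cite{NV1,GJXZ}.
\end{rem}

We first show that at a point of the stratum $f$ has definite energy along every $(k+1)$-plane. Next we prove an inequality for arbitrary finite sets in $\Real^m$. Finally we apply that inequality to sets of such points.

\begin{defn}
For $\varepsilon,\rho>0$, let $\mathcal E^k_{\varepsilon,\rho}(f)$ be the set of $x\in B_2$ such that
\[
s^{2-m}\int_{B_s(x)}|\nabla_Vf|^2\ge\varepsilon
\]
for every $s$ with $\rho\le s\le1$ and every subspace $V$ of dimension $k+1$.
\end{defn}

\begin{lem}\label{inclusion}
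Assume \eqref{K}. For every $\eta>0$ there is $\varepsilon=\varepsilon(m,K,\eta)\in(0,1)$ such that $\mathcal S^k_{\eta,r}(f)\subset\mathcal E^k_{\varepsilon,r/\varepsilon}(f)$ for all $0<r<1$.
\end{lem}

\begin{proof}
Let $\dim V=k+1$. We claim that for every $g\in W^{1,2}(B_2,N)$ there is a $(k+1)$-homogeneous $h$ with
\begin{equation}\label{poincare}
\int_{B_1}|g-h|^2\le C(m)\int_{B_2}|y\cdot\nabla g|^2+|\nabla_Vg|^2 .
\end{equation}
Write $y=(v,w)\in V\times V^\perp$. Let $D=D'\times D''$ be the product of the unit balls of $V$ and $V^\perp$, so that $B_1\subset D\subset B_2$. For almost every $a\in D'$, the formula $h_a(v,w)=g(a,w/|w|)$ defines a $(k+1)$-homogeneous map into $N$. (We give $h_a$ a fixed value in $N$ on the null set where the trace is undefined. If $V=\Real^m$, we take $h_a=g(a)$.) The Poincar\'e inequality on $D'$ gives
\[
\int_{D'}\int_D|g(v,w)-g(a,w)|^2\,dy\,da\le C\int_D|\nabla_Vg|^2 .
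\]
Hardy's inequality $\int_0^1|\psi(t)-\psi(1)|^2t^{j-1}dt\le4\int_0^1|t\psi'(t)|^2t^{j-1}dt$, valid for $j\ge1$ and applied along the radii of $D''$, gives
\[
\int_{D'}\int_D|g(a,w)-h_a(v,w)|^2\,dy\,da\le C\int_D|w\cdot\nabla g|^2 .
\]
Since $|w\cdot\nabla g|\le|y\cdot\nabla g|+|\nabla_Vg|$ on $D$, the maps $h_a$ satisfy \eqref{poincare} on average over $a$. So one of them satisfies it.

Now let $x\in\mathcal S^k_{\eta,r}(f)$. Applying \eqref{poincare} to $T_{x,\sigma}f$ gives
\[
\eta\le C\sigma^{-m}W(x,2\sigma)+C\sigma^{2-m}\int_{B_{2\sigma}(x)}|\nabla_Vf|^2\qquad\text{for }r\le\sigma\le1 .
\]
Let $0<\theta<\frac12$ and $r/\theta\le s\le1$. Integrate over $\sigma\in[\theta s,s/2]$ against $d\sigma/\sigma$ and use \eqref{fubini}. With $C_1=C_1(m)$ we obtain
\[
\eta\log\frac1{2\theta}\le C_1K+C_1(\theta s)^{2-m}\int_{B_s(x)}|\nabla_Vf|^2 .
\]
Choose $\theta$ so that the left side equals $C_1(K+1)$, and take $\varepsilon=\theta^{m-2}\le\theta$.
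\end{proof}

Let $X\subset B_2$ be a nonempty finite set and let $\gamma_t(y)=(2\pi t)^{-m/2}e^{-|y|^2/2t}$. For $y\in\Real^m$ and $t>0$ define
\[
u(y,t)=\frac1{|X|}\sum_{x\in X}\gamma_t(y-x),\qquad \mu_x(y,t)=\frac{\gamma_t(y-x)}{|X|\,u(y,t)} .
\]
The weights $\mu_x$ sum to one. Denote their mean and their rescaled covariance by
\[
\bar x=\sum_{x\in X}\mu_x\,x,\qquad A=\frac1t\sum_{x\in X}\mu_x\,(x-\bar x)\otimes(x-\bar x),
\]
and let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the eigenvalues of $A=A(y,t)$. Thus $\lambda_{k+1}$ measures how far $X$, seen from $y$ at scale $\sqrt t$, is from lying in a $k$-plane. We call $X$ \emph{$\rho$-separated} if its points have mutual distances at least $\rho$.

\begin{lem}[Entropy Lemma]\label{entropy}
If $X$ is $\rho$-separated and $0<\rho\le1$, then
\[
\log\big(\rho^k|X|\big)\le C(m)+m\int_{\rho^2}^1\int_{\Real^m}\lambda_{k+1}\,u\,dy\,\frac{dt}t .
\]
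\end{lem}

\begin{proof}
Put $\varphi=\log u$ and $H(t)=-\int u\varphi\,dy$. Direct differentiation gives
\[
2\partial_tu=\Delta u,\qquad2\partial_t\varphi=\Delta\varphi+|\nabla\varphi|^2,\qquad t\,\nabla^2\varphi=A-I .
\]
The function $u$ has Gaussian decay, and $\varphi$ and its derivatives grow at most polynomially in $y$, locally uniformly in $t>0$. So we may differentiate under the integral and integrate by parts. This gives $2H'=\int u|\nabla\varphi|^2\ge0$ and, using $\nabla u=u\nabla\varphi$,
\begin{align*}
2H''&=\int\tfrac12\Delta u\,|\nabla\varphi|^2+u\,\nabla\varphi\cdot\nabla\Delta\varphi+\nabla u\cdot\nabla|\nabla\varphi|^2\\
&=\int u\big(\nabla\varphi\cdot\nabla\Delta\varphi-\tfrac12\Delta|\nabla\varphi|^2\big)=-\int u|\nabla^2\varphi|^2=-\frac1{t^2}\int u\sum_{i=1}^m(1-\lambda_i)^2 .
\end{align*}
Discard the first $k$ squares. Each of the others is at least $1-2\lambda_{k+1}$, so
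\[
H''(t)\le-\frac{m-k}{2t^2}+\frac m{t^2}\int\lambda_{k+1}\,u\,dy .
\]
By Taylor's formula and $H'(1)\ge0$,
\begin{align*}
H(\rho^2)&\le H(1)+\int_{\rho^2}^1(t-\rho^2)H''(t)\,dt\\
&\le H(1)+(m-k)\log\rho+\frac m2+m\int_{\rho^2}^1\int\lambda_{k+1}\,u\,dy\,\frac{dt}t .
\end{align*}
Since $X\subset B_2$, we have $-\varphi(y,1)\le C+\frac12(|y|+2)^2$, and hence $H(1)\le C(m)$. Since a ball of radius $j\rho$ contains at most $(2j+1)^m$ points of $X$, we have $u(\cdot,\rho^2)\le C(m)\rho^{-m}/|X|$. Hence $H(\rho^2)\ge\log(\rho^m|X|)-C(m)$, and the lemma follows.
\end{proof}

\begin{lem}[Packing Lemma]\label{packing}
Assume \eqref{K} and let $0<\rho\le1$. Every $\rho$-separated set $X\subset\mathcal E^k_{\varepsilon,\rho}(f)$ satisfies $|X|\le e^{C(m)(1+K/\varepsilon)}\rho^{-k}$. Consequently
\[
\Vol\big(T_\rho(\mathcal E^k_{\varepsilon,\rho}(f))\big)\le C(m,K,\varepsilon)\,\rho^{m-k}.
\]
\end{lem}

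\begin{proof}
Fix $y\in\Real^m$ and $t=s^2$ with $\rho\le s\le1$. Let $e_1,\dots,e_m$ be orthonormal eigenvectors of $A(y,t)$ for $\lambda_1,\dots,\lambda_m$, and let $V$ be the span of the first $k+1$. A second moment is at least the variance, so for almost every $z$,
\begin{equation}\label{pointwise}
\begin{split}
\sum_{x\in X}\mu_x|(z-x)\cdot\nabla f(z)|^2&\ge\sum_{x\in X}\mu_x|(\bar x-x)\cdot\nabla f(z)|^2\\
&=s^2\sum_{i=1}^m\lambda_i|\partial_{e_i}f(z)|^2\ge s^2\lambda_{k+1}|\nabla_Vf(z)|^2 .
\end{split}
\end{equation}
Let $x_*$ be a point of $X$ nearest to $y$. Then $|x_*-x|\le2|y-x|$, and so $B_s(x_*)\subset B_4\cap B_{s+2|y-x|}(x)$, for every $x\in X$. Integrate \eqref{pointwise} over $z\in B_s(x_*)$. Since $x_*\in\mathcal E^k_{\varepsilon,\rho}(f)$, we get
\[
\varepsilon\,\lambda_{k+1}(y,t)\le s^{-m}\sum_{x\in X}\mu_x(y,t)\,W(x,s+2|y-x|).
\]
Multiply by $u$, recall that $u\mu_x=\gamma_t(y-x)/|X|$, and integrate in $y$ and $t$. After the substitution $y=x+s\xi$ in each term, \eqref{fubini} gives
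\begin{align*}
\varepsilon\int_{\rho^2}^1\int\lambda_{k+1}\,u\,dy\,\frac{dt}t
&\le\frac2{|X|}\sum_{x\in X}\int\gamma_1(\xi)\int_\rho^1s^{-m}\,W\big(x,(1+2|\xi|)s\big)\frac{ds}s\,d\xi\\
&\le2K\int\gamma_1(\xi)(1+2|\xi|)^m\,d\xi=C(m)K .
\end{align*}
Lemma \ref{entropy} now bounds $|X|$. If $X$ is maximal, the balls $B_{2\rho}(x)$, $x\in X$, contain $T_\rho(\mathcal E^k_{\varepsilon,\rho}(f))$. This gives the volume bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K$ from Lemma \ref{radial} and $\varepsilon$ from Lemma \ref{inclusion}. If $r\le\varepsilon$, apply Lemma \ref{packing} with $\rho=r/\varepsilon$. If $r>\varepsilon$, it is enough to note that $T_r(\mathcal S^k_{\eta,r}(f))\subset B_3$.
\end{proof}

\section{Improved Regularity Results}\label{secreg}
We now derive the remaining main results of \cite{BL} from Lemma \ref{packing}, including those for special targets.

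\begin{defn}
Let $k_0\ge4$. The target $N$ satisfies \emph{Condition S} if every $0$-homogeneous biharmonic map in $C^\infty(\Real^q\setminus\{0\},N)$ with $5\le q\le k_0+1$ is constant. It satisfies \emph{Condition M} if this holds for those maps that are minimizing. We regard $k_0$ as part of the data of $N$.
\end{defn}

Throughout this section $f:B_4\to N$ satisfies \eqref{bound}, and we are in one of three cases:
\begin{itemize}
\item[(a)] $f$ is minimizing, and $d=5$;
\item[(b)] $f$ is minimizing, $N$ satisfies Condition M, and $d=k_0+2$;
\item[(c)] $f$ is stationary, $N$ satisfies Condition S, and $d=k_0+2$.
\end{itemize}

\begin{defn}
The \emph{regularity scale} $r_f(x)$ is the supremum of the radii $r$ such that $f\in C^4(B_r(x))$ and $\sum_{j=1}^4r^j|\nabla^jf|\le1$ on $B_r(x)$. It is $0$ if there is no such radius. We put $\mathcal B_r(f)=\{x\in B_4:r_f(x)\le r\}$.
\end{defn}

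\begin{thm}\label{regthm}
There is $C=C(m,N,\Lambda)$ such that
\[
\Vol\big(T_r(\mathcal B_r(f))\cap B_1\big)\le Cr^d\qquad\text{for all }0<r<1 .
\]
In particular, $\mathcal S(f)\cap B_1$ has Minkowski dimension at most $m-d$, and it is empty if $m<d$.
\end{thm}

\begin{cor}\label{Lp}
For $1\le p<d$,
\[
\int_{B_1}\sum_{j=1}^4|\nabla^jf|^{p/j}\le4\int_{B_1}r_f^{-p}\le C(m,N,\Lambda,p).
\]
In particular, minimizing biharmonic maps belong to $W^{4,p}_{\mathrm{loc}}$ for $1\le p<5/4$.
\end{cor}

\begin{cor}\label{count}
If $m=d$, then $\mathcal S(f)\cap B_1$ has at most $C(N,\Lambda)$ points.
\end{cor}

\subsection{Limits of biharmonic maps}
Put $G_f(x,s)=s^{4-m}\int_{B_s(x)}(|\nabla^2f|^2+s^{-2}|\nabla f|^2)$. We quote three published results. They are also collected, in part, in \cite[Section 2]{GJXZ}.
\begin{itemize}
\item[(R)] \emph{Small energy regularity} \cite{Wang,Struwe,Scheven}. There is $\varepsilon_0(m,N)>0$ such that a stationary map $g$ with $G_g(x,s)\le\varepsilon_0$ is smooth on $B_{s/2}(x)$ and satisfies $s^j|\nabla^jg|\le C(j,m,N)$ there for all $j\ge1$.
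\item[(B)] \emph{Morrey bound} \cite[Lemma A.2]{Scheven}, with interpolation for the gradient term. A stationary map satisfying \eqref{bound} has $G_f(x,s)\le C(m,N,\Lambda)$ for all $x\in B_2$ and $0<s\le1$.
\item[(C)] \emph{Compactness} \cite[Theorems 1.5 and 1.6]{Scheven}. A $W^{2,2}$-bounded sequence of minimizers on a ball has a subsequence converging strongly in $W^{2,2}_{\mathrm{loc}}$. Under Condition S the same holds for stationary maps.
\end{itemize}

For a ball $B$, let $\mathcal F(B)$ be the closure in $W^{2,2}_{\mathrm{loc}}(B)$ of the set of minimizers in cases (a) and (b), and of the set of stationary maps in case (c). Its elements are stationary, and (C) extends to $\mathcal F(B)$ by a diagonal argument. If stationary maps $g_i$ converge to $g$ in $W^{2,2}_{\mathrm{loc}}$ and $g$ is smooth near $x$, then $G_g(x,s)<\varepsilon_0$ for some small $s$. By (R), the $g_i$ are then eventually smooth on a fixed neighborhood of $x$ and converge smoothly there.

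The next lemma is needed only in case (b). It is Scheven's comparison result \cite[Lemma 4.2]{Scheven}, whose extension to limits of minimizers was noted in \cite[Lemma 4.7]{BL}. We write out a proof for completeness.

\begin{lem}\label{cylinder}
Let $h(v,w)=\hat h(w)$ on $\Real^j\times\Real^q$, where $q\ge5$ and $\hat h$ is $0$-homogeneous and smooth away from $0$. If on every ball $h$ is a strong $W^{2,2}$ limit of minimizers, then $\hat h$ is minimizing.
\end{lem}

\begin{proof}
Let $\psi$ be a competitor for $\hat h$. By scaling we may assume $\psi=\hat h$ for $|w|\ge1$. We must show that $\delta=\int_{|w|<1}(|\Delta\hat h|^2-|\Delta\psi|^2)\le0$. Fix $R\ge10$ and minimizers $f_i\to h$ in $W^{2,2}(B_{2R})$. The convergence is smooth away from $\{w=0\}$. Let $\chi$ be a cutoff equal to $1$ on $\{|v|\le R,\ |w|\le1\}$ and supported in $\{|v|<R+1,\ |w|<2\}$, and set
\[
g_i=\pi_N\big(\chi\psi(w)+(1-\chi)f_i\big).
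\]
If $j=0$, then $g_i$ is a competitor for $f_i$ when $i$ is large, and letting $i\to\infty$ gives $\delta\le0$.

Let $j\ge1$ and put $\tau=|(|v|-R,w)|$. On $\{\tau>3\}$, the set where $0<\chi<1$ lies in $\{1\le|w|\le2\}$. So for large $i$ the map $g_i$ is well defined on $\{\tau>3\}$. It converges there in $W^{2,2}$ to the map equal to $\psi(w)$ for $|v|<R$ and to $\hat h(w)$ for $|v|>R$.

To fill in the tube $\{\tau\le3\}$, fix a smooth $\beta:[0,\infty)\to[3,\infty)$ with $\beta'>0$, $\beta(0)=3$ and $\beta(\tau)=\tau$ for $\tau\ge4$. Let $\Phi:\{\tau>0\}\to\{\tau>3\}$ be the diffeomorphism that preserves $v/|v|$ and multiplies $(|v|-R,w)$ by $\beta(\tau)/\tau$. On $\{0<\tau<4\}$ we have, uniformly in $R$,
\[
|\nabla\Phi|^2+|\nabla^2\Phi|\le C\tau^{-2},\qquad|\det\nabla\Phi|\ge c\tau^{-q}\ge c'\tau^{-4}.
\]
A change of variables therefore gives, for large $i$,
\[
\int_{\{\tau<4\}}|\nabla(g_i\circ\Phi)|^2+|\nabla^2(g_i\circ\Phi)|^2\le C\int_{\{3<\tau<4\}}|\nabla g_i|^2+|\nabla^2g_i|^2\le C(\psi,\hat h)R^{j-1}.
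\]
The set $\{\tau=0\}$ is $\mathcal H^{m-1}$-null, hence removable for Sobolev maps. So $g_i\circ\Phi$ is a competitor for $f_i$ in $B_{2R}$. Comparing energies and letting $i\to\infty$ gives $\delta R^j\le C(\psi,\hat h)R^{j-1}$. Now let $R\to\infty$.
\end{proof}

The following is Federer's dimension reduction, as used in \cite{Scheven}.

\begin{lem}\label{smooth}
If $g\in\mathcal F(B_1)$ and $\nabla_Vg=0$ for a subspace with $\dim V>m-d$, then $g$ is smooth.
\end{lem}

\begin{proof}
Suppose $x\in\mathcal S(g)$. By (B) and (C), the maps $T_{x,s}g$ converge in $W^{2,2}_{\mathrm{loc}}(\Real^m)$, along a sequence $s\to0$, to a map $h$ that lies in $\mathcal F(B_R)$ for every $R$. This map is invariant along $V$. It is $0$-homogeneous by Lemma \ref{radial} and singular at $0$ by (R).

If $h$ has a singular point $x'\notin V$, blow up again at $x'$. Since $(x'+sy)\cdot\nabla T_{x',s}h=0$, the new limit is invariant along $V+\Real x'$. After finitely many steps and a rotation we reach $h(v,w)=\hat h(w)$, where $w\in\Real^q$, $q<d$, and $\hat h$ is nonconstant, $0$-homogeneous, and smooth and biharmonic away from $0$.

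The Hessian of $\hat h$ is nonzero, homogeneous of degree $-2$ and locally square integrable, so $q\ge5$. This contradicts $q<d$ in case (a), and Condition S in case (c). In case (b) it contradicts Condition M, by Lemma \ref{cylinder}.
\end{proof}

\subsection{Proofs of the regularity estimates}
In place of the almost homogeneity used in \cite[Section 4]{BL}, our criterion for regularity is small energy along a subspace.

\begin{lem}[$\varepsilon$-Regularity]\label{epsreg}
There is $\varepsilon=\varepsilon(m,N,\Lambda)\in(0,1)$ with the following property. If $x\in B_2$, $0<s\le1$, $\dim V>m-d$ and $s^{2-m}\int_{B_s(x)}|\nabla_Vf|^2<\varepsilon$, then $r_f(x)>\varepsilon s$.
\end{lem}

\begin{proof}
Otherwise, after rescaling and rotating, there are a fixed such $V$ and maps $g_i=T_{x_i,s_i}f_i$ with $\int_{B_1}|\nabla_Vg_i|^2\to0$ and $r_{g_i}(0)\to0$. By (B) and (C), a subsequence converges in $W^{2,2}_{\mathrm{loc}}(B_1)$ to some $g\in\mathcal F(B_1)$ with $\nabla_Vg=0$. By Lemma \ref{smooth}, $g$ is smooth. So the convergence is smooth near $0$, which contradicts $r_{g_i}(0)\to0$.
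\end{proof}

\begin{proof}[Proof of Theorem \ref{regthm}]
Take $\varepsilon$ from Lemma \ref{epsreg}. We may assume $r\le\varepsilon$. Only points of $\mathcal B_r(f)\cap B_2$ contribute to $T_r(\mathcal B_r(f))\cap B_1$. If $m<d$, Lemma \ref{epsreg} with $V=\{0\}$ and $s=1$ shows that there are none. If $m\ge d$, the same lemma gives
\[
\mathcal B_r(f)\cap B_2\subset\mathcal E^{m-d}_{\varepsilon,r/\varepsilon}(f),
\]
and we apply Lemma \ref{packing} with $k=m-d$ and $\rho=r/\varepsilon$. The statement about $\mathcal S(f)$ follows because, by (R), $\mathcal S(f)\subset\mathcal B_r(f)$ for every $r>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lp}]
We have $|\nabla^jf|\le r_f^{-j}$ wherever $r_f>0$. By Theorem \ref{regthm},
\[
\int_{B_1}r_f^{-p}\le\Vol(B_1)+p\int_0^1r^{-p-1}\,\Vol(\mathcal B_r(f)\cap B_1)\,dr\le C+C\int_0^1r^{d-p-1}dr .
\]
The singular set is closed and $\mathcal H^{m-1}$-null. So these pointwise derivatives, being integrable, are also the weak derivatives of $f$.
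\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Take $n$ distinct points of $\mathcal S(f)\cap B_1$. For small $r$, the balls of radius $r$ about them are disjoint and lie in $T_r(\mathcal B_r(f))\cap B_1$. Theorem \ref{regthm} gives $n\Vol(B_1)r^m\le Cr^m$.
\end{proof}

\end{document}
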